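\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\YY}{\mathcal Y}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\re}{\operatorname{Re}}

\title{$\beta$-admissibility and the critical exponent\\ in the weighted Weiss conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every power bounded operator on a Hilbert space has a critical exponent: the Weiss conjecture on $\beta$-admissibility holds for all larger $\beta$ and fails for all smaller $\beta$. This exponent is determined by a square function estimate and, when it is positive, by scalar outputs alone. We thereby characterise the operators that satisfy the conclusion of the theorem of Jacob, Partington, Pott and Wynn on hypercontractions. For contractions we also replace hypercontractivity by an optimal Dini condition, and give a sharp criterion for negative $\beta$. The results extend to contraction semigroups.
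\end{abstract}

{\bf 2020 Subject Classification:} 47A45, 47B35, 47D06, 93B28

\section{Introduction}

Consider the observed system
\[
\dot x(t)=Ax(t),\qquad y(t)=Cx(t),\qquad t\ge0,
\]
in which $A$ generates a bounded $C_0$-semigroup $(T(t))_{t\ge0}$ on a Hilbert space $\HH$, and the possibly unbounded operator $C$ takes values in a Hilbert space $\YY$. For $\beta>-1$, one calls $C$ \emph{$\beta$-admissible} if $\int_0^\infty t^\beta\|CT(t)x\|^2\,dt\le M^2\|x\|^2$ for some $M$ and all $x$ in the domain of $C$. A necessary condition is
\begin{equation}\label{eq:contres}
\sup_{\re\lambda>0}(\re\lambda)^{\frac{1+\beta}2}\|C(\lambda-A)^{-1-\beta}\|<\infty,
\end{equation}
and the \emph{weighted Weiss conjecture} asserts that it is sufficient.

In discrete time the system is $x_{n+1}=Tx_n$, $y_n=Fx_n$, with $T\in\LL(\HH)$ power bounded and $F\in\LL(\HH,\YY)$. Put
\[
M_\beta(F)^2=\sup_{\|x\|\le1}\sum_{n=0}^\infty(1+n)^\beta\|FT^nx\|^2,\qquad
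K_\beta(F)=\sup_{z\in\DD}(1-|z|^2)^{\frac{1+\beta}2}\|F(I-zT)^{-1-\beta}\|.
\]
Then $F$ is $\beta$-admissible if $M_\beta(F)<\infty$. We say that $T$ has property $(W_\beta)$ if $K_\beta(F)<\infty$ implies $M_\beta(F)<\infty$ for every Hilbert space $\YY$, and property $(W^1_\beta)$ if this holds for $\YY=\CC$.

The original question of Weiss \cite{weiss} concerns $\beta=0$. The answer is positive for contractions with scalar output \cite{jp,harper} and negative in general \cite{jpp,jz}. For bounded analytic semigroups and Ritt operators, the conjecture is governed by a square function estimate that does not depend on $\beta$ \cite{lm03,hlm,lm13}. Outside that setting the exponent matters. Wynn proved $(W^1_\beta)$ for normal contractions when $0<\beta<1$ \cite{wynn10}. He disproved it for normal contractions when $\beta<0$ and for the unilateral shift when $0<\beta<1$, and asked for which operators and exponents it is true \cite{wynn09}. Jacob, Rydhe and Wynn \cite{jrw} proved it for weighted Bergman shifts and $\beta>0$. The most general positive result for $\beta>0$ without analyticity that we know is due to Jacob, Partington, Pott and Wynn \cite[Theorems 3.3 and 4.4]{jppw}: if $T^*$ is a $\gamma$-hypercontraction for some $\gamma>1$, then $(W_\beta)$ holds for all $\beta>0$, and likewise for a semigroup with cogenerator $T$.

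We improve this theorem in three ways. The first result assumes only power boundedness. Define a seminorm on $\HH$ by
\[
p_\beta(x)=\sup\{|f(x)|:\ f\in\LL(\HH,\CC),\ K_\beta(f)\le1\}.
\]
By the Hahn--Banach theorem, $p_\beta(x)$ is also the infimum of $\sum\|x_i\|$ over all finite decompositions $x=\sum(1-|z_i|^2)^{(1+\beta)/2}(I-z_iT)^{-1-\beta}x_i$. It plays the role that a real interpolation norm plays for analytic semigroups, see \cite{haak}. We say that $T$ has property $(S_\beta)$ if, for some constant $c$,
\begin{equation}\label{eq:S}
\int_\DD p_\beta\big((I-zT)^{-2-\beta}x\big)^2(1-|z|^2)^{1+\beta}\,d^2z\le c\|x\|^2\qquad(x\in\HH),
\end{equation}
where $d^2z$ is area measure. Theorem \ref{thm:main} states that
\[
(S_\beta)\Longrightarrow(W_\beta)\Longrightarrow(W^1_\beta)\Longrightarrow(S_{\beta'})\qquad(0<\beta<\beta'),
\]
and that $(W_\beta)\Rightarrow(S_{\beta'})$ whenever $-1<\beta<\beta'$. Hence $T$ has a critical exponent $\beta_c(T)$, and the conclusion of \cite{jppw} holds \emph{if and only if} $(S_\beta)$ holds for all $\beta>0$. The theorem does not decide the conjecture at $\beta=\beta_c(T)$. There the three properties really differ: neither of the first two implications can be reversed (Theorem \ref{thm:endpoint}).

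The second result is a criterion that is easier to check. A contraction has $(W_\beta)$ for all $\beta>0$ if
\[
\|T^nT^{*n}-T^{n+h}T^{*(n+h)}\|\le\omega(h/n)\qquad(1\le h\le n)
\]
for a nondecreasing function $\omega$ with
\begin{equation}\label{eq:dini}
\int_0^{1/2}\frac{\omega(t)^{1/2}}{t\log(1/t)}\,dt<\infty
\end{equation}
(Theorem \ref{thm:dini}). Hypercontractivity of $T^*$ gives $\omega(t)=O(t^\varepsilon)$, whereas $\omega(t)=O((\log\log(1/t))^{-2-\varepsilon})$ is enough. Condition \eqref{eq:dini} cannot be weakened (Theorem \ref{thm:dinisharp}).

The third result reaches negative exponents. If the resolvent of a contraction is large only near a set of dimension $d<1$, in the sense of Definition \ref{def:thin}, then $(W_\beta)$ holds for all $\beta>d-1$ (Theorem \ref{thm:thin}). The case $d=0$ contains Le Merdy's theorem on Ritt contractions \cite{lm13} for Hilbert output spaces. Table \ref{tab} collects these statements.

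\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}\hline
Hypothesis & $(W_\beta)$ holds for & Sharpness\\\hline
$T^*$ $\gamma$-hypercontractive, $\gamma>1$ & $\beta>0$, \cite{jppw} & \\
$T$ power bounded & $\beta>\beta_c(T)$, Cor.~\ref{cor:crit} & fails for $\beta<\beta_c(T)$\\
$T$ a contraction with \eqref{eq:dini} & $\beta>0$, Thm.~\ref{thm:dini} & Thm.~\ref{thm:dinisharp}\\
$T$ a $d$-thin contraction & $\beta>d-1$, Thm.~\ref{thm:thin} & Prop.~\ref{prop:cantor}\\\hline
\end{tabular}
\caption{The weighted Weiss conjecture in discrete time}\label{tab}
\end{table}

Section 2 rewrites the resolvent condition in terms of dyadic time intervals and introduces the two classes of contractions. Section 3 contains the positive results in discrete time, and Section 4 the counterexamples. Semigroups are treated in Section 5.

\section{Dyadic intervals and two classes of contractions}

Normalised arc length on $\TT$ is denoted by $m$. For $a>0$ we write
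\[
(1-z)^{-a}=\sum_{n\ge0}\kappa_n(a)z^n,\qquad \kappa_n(a)\asymp(1+n)^{a-1},
\]
and we put $I_j=\{n\ge0:2^j\le n+1<2^{j+1}\}$ for $j\ge0$. Implied constants never depend on $F$, on $x$ or on the scales involved. For power bounded $T$ we have $\|(I-zT)^{-a}\|\lesssim(1-|z|)^{-a}$ and, by Parseval's identity,
\begin{equation}\label{eq:pars}
\int_\TT\|(I-r\zeta T)^{-1}x\|^2\,dm(\zeta)\lesssim(1-r)^{-1}\|x\|^2\qquad(0\le r<1).
\end{equation}

The following lemma rests on a known use of Plancherel's theorem with one extra resolvent factor; for $\beta=0$ see Zwart \cite{zwart} and Wakaiki \cite{wakaiki}.

\begin{lemma}\label{lem:block}
Let $T$ be power bounded, $\beta>-1$, $s=(1+\beta)/2$ and $a>s$. Then
\[
K_\beta(F)\asymp\sup_{z\in\DD}(1-|z|)^{a-s}\|F(I-zT)^{-a}\|
\asymp\sup_{j\ge0,\ \|x\|\le1}\Big(2^{j\beta}\sum_{n\in I_j}\|FT^nx\|^2\Big)^{1/2},
\]
with constants depending only on $a$, $\beta$ and $\sup_n\|T^n\|$. In particular $K_\beta(F)\lesssim M_\beta(F)$.
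\end{lemma}

\begin{proof}
Call the two suprema $K'$ and $K''$. Since $a=1+\beta$ is allowed, it suffices to prove $K'\asymp K''$. The Cauchy--Schwarz inequality on each $I_j$ gives
\[
\|F(I-zT)^{-a}\|\lesssim K''\sum_{j\ge0}2^{j(a-s)}|z|^{2^j-1}\lesssim K''(1-|z|)^{s-a}.
\]
Conversely, for $r=1-2^{-j-1}$, Parseval's identity and \eqref{eq:pars} give
\[
2^{2ja}\sum_{n\in I_j}\|FT^nx\|^2\lesssim\int_\TT\|F(I-r\zeta T)^{-a-1}x\|^2\,dm\lesssim K'^2\,2^{2j(a-s)}2^j\|x\|^2.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:dual}
Since $K_\beta(F)\ge\|F\|$, the operators $F\in\LL(\HH,\YY)$ with $K_\beta(F)<\infty$ form a Banach space. If all of them are $\beta$-admissible, the closed graph theorem gives $M_\beta(F)\lesssim K_\beta(F)$.

By duality, $M_\beta(F)$ is the best constant $M$ in
\begin{equation}\label{eq:dual}
\Big\|\sum_nT^{*n}F^*u_n\Big\|\le M\|u\|_{-\beta},\qquad \|u\|_{-\beta}^2:=\sum_n(1+n)^{-\beta}\|u_n\|^2,
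\end{equation}
for finitely supported sequences $u$ in $\YY$. By Lemma \ref{lem:block}, $K_\beta(F)$ is comparable to the best constant for sequences supported in a single interval $I_j$.
\end{remark}

\begin{definition}
For a contraction $T$, let $P_n=T^nT^{*n}$, so that $I=P_0\ge P_1\ge\dots\ge0$. The \emph{dissipation modulus} of $T$ is
\[
\omega_T(t)=\sup\{\|P_n-P_{n+h}\|:\ n\ge1,\ 0\le h\le tn\},\qquad0<t\le1.
\]
\end{definition}

Let $\mathcal M_r(X)=r^2TXT^*$. In the terminology of \cite{jppw}, the contraction $T^*$ is a \emph{$\gamma$-hypercontraction} if $(1-\mathcal M_r)^\gamma(I)\ge0$ for all $0<r<1$.

\begin{proposition}\label{prop:hyper}
If $T^*$ is a $\gamma$-hypercontraction and $\gamma>1$, then $\omega_T(t)\lesssim t^{\mu-1}$, where $\mu=\min(\gamma,2)$.
\end{proposition}

\begin{proof}
The Taylor coefficients of $(1-z)^{\mu-\gamma}$ are nonnegative, so the operators $X_l=\mathcal M_r^l(1-\mathcal M_r)^\mu(I)$ are positive. Write $\kappa_l=\kappa_l(\mu)$, with $\kappa_l=0$ for $l<0$. Then $r^{2n}P_n=\sum_l\kappa_{l-n}X_l$, and in particular $\sum_l\kappa_lX_l=I$. The increments $\kappa_l-\kappa_{l-1}=\kappa_l(\mu-1)$, $l\ge0$, are positive and nonincreasing. For $l\ge n$ and $h\ge1$ it follows that
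\[
\kappa_{l-n}-\kappa_{l-n-h}\le\kappa_{h-1}\le\frac{\kappa_{h-1}}{\kappa_n}\,\kappa_l.
\]
Hence $r^{2n}P_n-r^{2n+2h}P_{n+h}\le(\kappa_{h-1}/\kappa_n)I$. Now let $r\to1$.
\end{proof}

The converse is false. The $2\times2$ nilpotent Jordan block has $\omega_T(t)=0$ for $t<1$, but $(1-\mathcal M_r)^\gamma(I)$ has the eigenvalue $1-\gamma r^2$.

\begin{definition}\label{def:thin}
Let $0\le d<1$. A contraction $T$ is \emph{$d$-thin} if
\[
\int_J\|(I-r\zeta T)^{-1}\|^2\,dm(\zeta)\lesssim(1-r)^{-1-d}m(J)^d
\]
for all $0<r<1$ and all arcs $J\subset\TT$ with $m(J)\ge1-r$.
\end{definition}

For $d=1$ this inequality would hold for every contraction. A Ritt contraction satisfies $\|(I-zT)^{-1}\|\lesssim|1-z|^{-1}$ and is therefore $0$-thin.

\begin{lemma}\label{lem:window}
Let $T$ be a $d$-thin contraction and $\beta>-1$. For integers $1\le L\le N$,
\[
\sum_{N\le n<N+L}\|FT^nx\|^2\lesssim K_\beta(F)^2(L/N)^{1-d}N^{-\beta}\|x\|^2.
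\]
Moreover $\omega_T(t)\lesssim t^{1-d}$.
\end{lemma}

\begin{proof}
Let $r=1-1/(2N)$ and $\rho(\zeta)=\|(I-r\zeta T)^{-1}\|$. Let $q$ be a $\YY$-valued trigonometric polynomial with frequencies in $[N,N+L)$ and $\|q\|_{L^2}=1$. Split $\TT$ into $L$ equal arcs $J$, and put $\tilde q=\zeta^{-N}q$. As in Gallagher's proof of the large sieve \cite{gallagher},
\[
\sum_J\sup_J\|q\|^2\le L\int_\TT\|\tilde q\|^2\,dm+4\pi\int_\TT\|\tilde q\|\,\|\tilde q'\|\,dm\lesssim L.
\]
Thus $\int\rho^2\|q\|^2\,dm\lesssim L^{1-d}N^{1+d}$. The function $g(\zeta)=F(I-r\zeta T)^{-3-\beta}x$ satisfies
\[
\|g(\zeta)\|\lesssim K_\beta(F)N^{(1+\beta)/2}\rho(\zeta)\|(I-r\zeta T)^{-1}x\|.
\]
By \eqref{eq:pars}, $|\langle g,q\rangle_{L^2}|^2\lesssim K_\beta(F)^2N^{3+\beta+d}L^{1-d}\|x\|^2$. The $n$th Fourier coefficient of $g$ is $\kappa_n(3+\beta)r^nFT^nx$, and $\kappa_n(3+\beta)r^n\asymp N^{2+\beta}$ for $N\le n<2N$. Taking the supremum over $q$ proves the first assertion.

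The adjoint $T^*$ is also $d$-thin. The operator $D=(I-TT^*)^{1/2}$ satisfies
\[
\sum_{N\le n<N+L}\|DT^{*n}x\|^2=\langle(P_N-P_{N+L})x,x\rangle\qquad(N\ge0,\ L\ge1),
\]
so it is $0$-admissible for $T^*$. The first assertion, applied to $(D,T^*)$ with $\beta=0$, gives the second.
\end{proof}

\section{Discrete-time $\beta$-admissibility}

\begin{theorem}\label{thm:main}
Let $T$ be a power bounded operator on $\HH$, and let $-1<\beta<\beta'$.
\begin{enumerate}
\item $(S_\beta)$ implies $(W_\beta)$.
\item $(W_\beta)$ implies $(S_{\beta'})$.
\item If $\beta>0$, then $(W^1_\beta)$ implies $(S_{\beta'})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Testing against unit vectors of $\YY$ shows that $\|Fx\|\le K_\beta(F)p_\beta(x)$. By Parseval's identity,
\[
\sum_n(1+n)^\beta\|FT^nx\|^2\asymp\int_\DD\|F(I-zT)^{-2-\beta}x\|^2(1-|z|^2)^{1+\beta}\,d^2z.
\]
This proves Part 1.

For Parts 2 and 3, the idea is to choose an extremal functional at each place in the disc, localise it there, and combine all of these into one observation operator. Divide the annulus $2^{-j-1}<1-|z|\le2^{-j}$, $j\ge0$, into $2^j$ congruent polar boxes, and let $\QQ_j$ be the family of these boxes. Each has diameter $\asymp2^{-j}$ and area $\asymp4^{-j}$. To prove $(S_{\beta'})$ it suffices to show that
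\begin{equation}\label{eq:disc}
\sum_{j\le J}\sum_{Q\in\QQ_j}2^{-j(3+\beta')}|f_Q(I-z_QT)^{-2-\beta'}x|^2\lesssim\|x\|^2,
\end{equation}
uniformly in $J$, in the points $z_Q\in Q$, and in the functionals $f_Q$ with $K_{\beta'}(f_Q)\le1$. Indeed, for given $x$ we may choose $z_Q$ and $f_Q$ so as nearly to attain the supremum over $Q$ of $p_{\beta'}((I-zT)^{-2-\beta'}x)$.

The identity $(I-wT)^{-1}=\big(I+(w-z)T(I-wT)^{-1}\big)(I-zT)^{-1}$ shows that $\|(I-z_QT)^{-1}x\|\lesssim\|(I-zT)^{-1}x\|$ for $z\in Q$. Averaging over $Q$ and using \eqref{eq:pars}, we get
\begin{equation}\label{eq:dpars}
\sum_{Q\in\QQ_j}\|(I-z_QT)^{-1}x\|^2\lesssim4^j\|x\|^2.
\end{equation}
Set
\[
\delta=\beta'-\beta,\qquad\sigma=\frac{1+\beta'}2+\frac\delta4,\qquad\tau=\frac{1+\beta}2+\frac\delta4,\qquad c_j^2=2^{-j(3+\beta'-\delta/2)},
\]
and, for $Q\in\QQ_j$ with $j\le J$, define
\[
g_Q=c_jf_Q(I-z_QT)^{-1-\sigma}.
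\]
Since $1+\sigma+\tau=2+\beta'$, we have
\[
f_Q(I-z_QT)^{-2-\beta'}x=c_j^{-1}\sum_n\kappa_n(\tau)z_Q^n\,g_QT^nx.
\]
Also $\sum_n\kappa_n(\tau)^2(1+n)^{-\beta}|z_Q|^{2n}\lesssim2^{j\delta/2}$. By the Cauchy--Schwarz inequality, \eqref{eq:disc} therefore follows from
\begin{equation}\label{eq:goal}
\sum_Q\sum_n(1+n)^\beta|g_QT^nx|^2\lesssim\|x\|^2.
\end{equation}

\emph{Part 2.} Let $Fx=(g_Qx)_Q\in\ell^2$, and fix $i\ge0$. For $j\le i$, Lemma \ref{lem:block} for $f_Q$ and \eqref{eq:dpars} give
\[
\sum_{n\in I_i}\sum_{Q\in\QQ_j}|g_QT^nx|^2\lesssim c_j^2\,2^{-i\beta'}2^{2j\sigma}4^j\|x\|^2=2^{-i\beta'}2^{j\delta}\|x\|^2.
\]
For $j>i$ we use instead the bound $\|f_Q(I-z_QT)^{-\sigma}\|\lesssim2^{j\delta/4}$, which also comes from Lemma \ref{lem:block}. Applying \eqref{eq:dpars} to each $T^nx$, we obtain
\[
\sum_{n\in I_i}\sum_{Q\in\QQ_j}|g_QT^nx|^2\lesssim2^ic_j^2\,2^{j\delta/2}4^j\|x\|^2=2^i2^{-j(1+\beta)}\|x\|^2.
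\]
The sum of these bounds over $j$ is $\lesssim2^{-i\beta}\|x\|^2$. So $K_\beta(F)\lesssim1$. By $(W_\beta)$ and Remark \ref{rem:dual}, $M_\beta(F)\lesssim1$, and this is \eqref{eq:goal}.

\emph{Part 3.} For signs $\varepsilon_Q=\pm1$, let $F_\varepsilon=\sum_Q\varepsilon_Qg_Q$. We show that $K_\beta(F_\varepsilon)\lesssim1$ uniformly in the signs. Then $(W^1_\beta)$ gives $M_\beta(F_\varepsilon)\lesssim1$, and averaging over the signs gives \eqref{eq:goal}.

Fix $i$ and a scalar polynomial $u(\xi)=\sum_{n\in I_i}u_n\xi^n$ with $\sum|u_n|^2=1$. By Lemma \ref{lem:block} it is enough to prove that
\begin{equation}\label{eq:scalar}
\sum_Q|g_Qu(T)x|\lesssim2^{-i\beta/2}\|x\|.
\end{equation}
Let $h_Q(\xi)=u(\xi)(1-z_Q\xi)^{-\sigma}$ and $r_l=1-2^{-l-1}$. The Taylor coefficients of $h_Q$ vanish on $I_l$ for $l<i$. Hence, by Lemma \ref{lem:block},
\[
\|f_Qh_Q(T)\|\lesssim\sum_{l\ge i}2^{-l\beta'/2}\Big(\sum_{n\in I_l}|\hat h_Q(n)|^2\Big)^{1/2}\lesssim\sum_{l\ge i}2^{-l\beta'/2}\|h_Q(r_l\,\cdot)\|_{L^2(\TT)}.
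\]
Each interval of length $2^{-j}$ contains the arguments of boundedly many $z_Q$ with $Q\in\QQ_j$. Since $2\sigma>1$, we get for all $\zeta\in\TT$
\[
\sum_{Q\in\QQ_j}|1-r_lz_Q\zeta|^{-2\sigma}\lesssim2^j\int_0^\infty(2^{-\min(j,l)}+\theta)^{-2\sigma}\,d\theta\lesssim2^j\,2^{\min(j,l)(2\sigma-1)}.
\]
As $\|u(r_l\,\cdot)\|_{L^2}\le1$, Minkowski's inequality yields
\[
\Big(\sum_{Q\in\QQ_j}\|f_Qh_Q(T)\|^2\Big)^{1/2}\lesssim2^{j/2}\sum_{l\ge i}2^{-l\beta'/2}\,2^{\min(j,l)(\beta'/2+\delta/4)}.
\]
Now $g_Qu(T)x=c_jf_Qh_Q(T)(I-z_QT)^{-1}x$ and $c_j2^{3j/2}=2^{-j(\beta'/2-\delta/4)}$. By the Cauchy--Schwarz inequality and \eqref{eq:dpars},
\[
\sum_{Q\in\QQ_j}|g_Qu(T)x|\lesssim
\begin{cases}
2^{-i\beta'/2}2^{j\delta/2}\|x\|,& j\le i,\\
2^{-j\beta/2}\|x\|,& j>i.
\end{cases}
\]
Because $\beta>0$, summation over $j$ gives \eqref{eq:scalar}.
\end{proof}

Define the \emph{critical exponent} of $T$ by
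\[
\beta_c(T)=\inf\{\beta>-1:\ T\text{ has }(W_\beta)\}\in[-1,\infty].
\]
Theorem \ref{thm:main} immediately gives the following.

\begin{corollary}\label{cor:crit}
Let $T$ be power bounded. If $\beta>\beta_c(T)$, then $(S_\beta)$, $(W_\beta)$ and $(W^1_\beta)$ hold. If $-1<\beta<\beta_c(T)$, then $(S_\beta)$ and $(W_\beta)$ fail, and so does $(W^1_\beta)$ when $\beta>0$. In particular, the following are equivalent:
\begin{enumerate}
\item for all $\beta>0$, all Hilbert spaces $\YY$ and all $F\in\LL(\HH,\YY)$, the operator $F$ is $\beta$-admissible if and only if $K_\beta(F)<\infty$;
\item the same holds for all $\beta>0$ with $\YY=\CC$;
\item the estimate \eqref{eq:S} holds for all $\beta>0$.
\end{enumerate}
\end{corollary}

We turn to the two criteria for contractions. By Proposition \ref{prop:hyper}, the first contains \cite[Theorem 3.3]{jppw}.

\begin{theorem}\label{thm:dini}
Let $T$ be a contraction with $\omega_T\le\omega$, where $\omega$ is nondecreasing and satisfies \eqref{eq:dini}. Then $T$ has $(W_\beta)$ for every $\beta>0$. More precisely, $M_\beta(F)\le cK_\beta(F)$, where $c$ depends only on $\beta$ and $\omega$.
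\end{theorem}

\begin{theorem}\label{thm:thin}
A $d$-thin contraction has $(W_\beta)$ for every $\beta>d-1$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:dini} and \ref{thm:thin}]
In the $d$-thin case take for $\omega$ a multiple of $t^{1-d}$, by Lemma \ref{lem:window}. By monotonicity, \eqref{eq:dini} is equivalent to
\begin{equation}\label{eq:dinisum}
\sum_{p\ge0}\omega(2^{-2^p})^{1/2}<\infty.
\end{equation}
Let $K=K_\beta(F)<\infty$ and fix $J$. For $0\le j\le J$ put
\[
\Lambda_jx=\big((1+n)^{\beta/2}FT^nx\big)_{n\in I_j},
\]
so that $\|\Lambda_j\|\lesssim K$. Let $B<\infty$ be the norm of the column $\Lambda=(\Lambda_j)_{j\le J}$. We must show that $B\lesssim K$ independently of $J$.

With $N_k=2^k-1$, define
\[
\Delta_k=(P_{N_k}-P_{N_{k+1}})^{1/2}\quad(0\le k\le J),\qquad\Delta_{J+1}=P_{N_{J+1}}^{1/2}.
\]
Then $\sum_k\Delta_k^2=I$, so $B$ is the norm of the operator matrix $[\Lambda_j\Delta_k]$. We split this matrix into three parts, using an integer $p_0\ge1$ to be chosen at the end.

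\emph{Entries with $k>j$.} Since $\Delta_k^2\le T^{N_k}T^{*N_k}$, we have $\|\Lambda_j\Delta_k\|\le\|\Lambda_jT^{N_k}\|$. The set $N_k+I_j$ is an interval of length $2^j$ contained in $I_k$. Hence
\[
\|\Lambda_j\Delta_k\|^2\lesssim K^22^{-(k-j)\varepsilon}.
\]
Here $\varepsilon=\beta$ in Theorem \ref{thm:dini}, by Lemma \ref{lem:block}, and $\varepsilon=\beta+1-d$ in Theorem \ref{thm:thin}, by Lemma \ref{lem:window}. In both cases $\varepsilon>0$. Summing over diagonals, this part has norm $\lesssim K$.

\emph{Entries near the diagonal.} Let
\[
E_p=\{(j,k):\ \lfloor j/2^p\rfloor-\lfloor k/2^p\rfloor\ge2\}.
\]
These sets decrease with $p$ and have empty intersection. If $j\ge k$ and $(j,k)\notin E_{p_0}$, then $j-k<2^{p_0+1}$. These entries lie on $2^{p_0+1}$ diagonals, and so form a matrix of norm $\lesssim2^{p_0}K$.

\emph{Entries in $E_{p_0}$.} First consider a corner $[\Lambda_j\Delta_k]_{j\ge j_0,\,k<k_0}$ with $k_0<j_0$, and let $N=2^{j_0-1}$. If $n\in I_j$ and $j\ge j_0$, then $n\ge N$ and $(1+n)/2\le1+n-N\le1+n$. So the column $(\Lambda_j)_{j\ge j_0}$ factors as $\Lambda'T^N$ with $\|\Lambda'\|\le2^{|\beta|/2}B$. Moreover,
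\[
T^N\Big(\sum_{k<k_0}\Delta_k^2\Big)T^{*N}=P_N-P_{N+N_{k_0}}.
\]
The corner therefore has norm at most
\begin{equation}\label{eq:corner}
2^{|\beta|/2}B\,\omega(2^{1+k_0-j_0})^{1/2}.
\end{equation}
We now use the familiar decomposition of a triangle into dyadic squares (compare \cite{kp}). Whether $(j,k)$ lies in $E_p\setminus E_{p+1}$ depends only on $a=\lfloor j/2^p\rfloor$ and $b=\lfloor k/2^p\rfloor$, and on this set $a-b\in\{2,3\}$. The part of the matrix supported there is thus a sum of two matrices, each made of blocks with disjoint rows and disjoint columns. Each block is a submatrix of a corner with $j_0=a2^p$ and $k_0=j_0-2^p$. By \eqref{eq:corner}, this part has norm at most $2^{1+|\beta|/2}B\,\omega(2^{1-2^p})^{1/2}$.

Adding the three parts gives
\[
B\le c\,2^{p_0}K+2^{1+|\beta|/2}B\sum_{p\ge p_0}\omega(2^{-2^{p-1}})^{1/2},
\]
with $c$ independent of $J$ and $p_0$. By \eqref{eq:dinisum} we can choose $p_0$, depending only on $\beta$ and $\omega$, so that the last term is at most $B/2$. Then $B\le2c\,2^{p_0}K$.
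\end{proof}

\begin{remark}
The conclusions of these theorems are invariant under similarity. We have not determined whether every contraction in Theorem \ref{thm:dini} is similar to the adjoint of a hypercontraction. The operators in Theorem \ref{thm:endpoint} below are not, and Theorem \ref{thm:main} proves the conjecture for them at all exponents above a positive threshold.
\end{remark}

\section{Counterexamples}

We first show that \eqref{eq:dini} is exactly the right condition on a modulus. The next result applies, in particular, to every positive, nondecreasing, concave $\omega$.

\begin{theorem}\label{thm:dinisharp}
Let $\omega:(0,1]\to(0,\infty)$ be nondecreasing, with $\omega(t)/t$ nonincreasing, and suppose that \eqref{eq:dini} fails. Then there is a contraction $T$ with $\omega_T\lesssim\omega$ for which $(W^1_\beta)$ fails for every $\beta>0$.
\end{theorem}

\begin{proof}
Put $a_l=\omega(4^{-l})^{1/2}/l$ for $l\ge1$. Then $\sum a_l^2<\infty$. Since \eqref{eq:dinisum} fails, Cauchy condensation gives $\sum a_l=\infty$.

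Fix $N\ge2$. For $c\in\CC^N$ let $(Vc)_k=\sum_{k<j\le N}a_{j-k}c_j$. Let $\varphi(t)=\min(1,\max(0,1-t))$. For $q\in\ZZ$ define
\[
U_q=\{c\in\CC^N:\ c_j=0\text{ whenever }2^j<-q\},\qquad
G_q(c)=\sum_{k=1}^N\varphi(q2^{-k})\big(|c_k|^2+|(Vc)_k|^2\big).
\]
Let $\HH_q$ be $U_q$ with the seminorm $G_q^{1/2}$, modulo null vectors. Since $U_q\subset U_{q+1}$ and $G_{q+1}\le G_q$, inclusion induces contractions $\HH_q\to\HH_{q+1}$. They define a contraction $R$ on $\bigoplus_q\HH_q$. Put $T_N=R^*$.

\emph{The modulus.} The operators $P_n=R^{*n}R^n$ leave each $\HH_q$ invariant. So we must show that, for $h\le tn$ and $c\in U_{q-n}$,
\begin{equation}\label{eq:drop}
G_q(c)-G_{q+h}(c)=\sum_k\theta_k\big(|c_k|^2+|(Vc)_k|^2\big)\lesssim\omega(t)G_{q-n}(c),
\end{equation}
where $\theta_k=\varphi(q2^{-k})-\varphi((q+h)2^{-k})$. We have $\theta_k\le\min(1,tn2^{-k})$, and $\theta_k=0$ unless $q<2^k$. Let $j_0$ be the least integer with $2^{j_0}\ge n/2$.

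If $k\ge j_0$ and $\theta_k\ne0$, then
\[
\theta_k\le2t\min(1,n2^{-k})\le2t\,\varphi((q-n)2^{-k}).
\]
These terms contribute at most $2tG_{q-n}(c)$, and $t\le\omega(t)/\omega(1)$.

Suppose that $\theta_k\ne0$ for some $k<j_0$. Then $q<n/2$, so $c_j=0$ for $j<j_0$, and $\|c\|^2\le G_{q-n}(c)$. Hilbert's inequality gives, for $l\ge1$,
\[
\sum_{k\le j_0-l}|(Vc)_k|^2\le\omega(4^{-l})\sum_{k<j_0}\Big(\sum_{j\ge j_0}\frac{|c_j|}{j-k}\Big)^2\le\pi^2\omega(4^{-l})\|c\|^2.
\]
Also $\theta_{j_0-l}\le\min(1,2^{l+1}t)$. Let $L$ be the least positive integer with $4^{-L}\le t$. For $l<L$ we have $\omega(4^{-l})\le4^{-l}\omega(t)/t$. The terms with $k<j_0$ thus contribute at most
\[
\pi^2\Big(\sum_{1\le l<L}2^{l+1}t\,\omega(4^{-l})+\omega(4^{-L})\Big)\|c\|^2\le3\pi^2\omega(t)\|c\|^2.
\]
This proves \eqref{eq:drop}, uniformly in $N$.

\emph{The observation operator.} Let $\beta>0$. Let $v_j\in\HH_{-2^j}$ be the class of the $j$th coordinate vector, and put
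\[
v=\sum_{j=1}^N2^{-j\beta/2}v_j,\qquad F=\langle\,\cdot\,,v\rangle.
\]
For fixed $j$, the vectors $R^nv_j$ are orthogonal, have squared norm at most $1+\sum a_l^2$, and vanish for $n\ge2^{j+1}$. For $u$ supported in $I_i$ it follows that
\[
\Big\|\sum_nu_nR^nv\Big\|\lesssim\sum_{j\ge i-1}2^{-j\beta/2}\|u\|_{\ell^2}\lesssim\|u\|_{-\beta}.
\]
So $K_\beta(F)\lesssim1$, uniformly in $N$.

Now take $u_{2^j}=2^{j\beta/2}$ for $1\le j\le N$, and $u_n=0$ otherwise. Then $\|u\|_{-\beta}^2\le N$. The component of $\sum u_nR^nv$ in $\HH_0$ is $(1,\dots,1)$, whose squared norm is at least $\lfloor N/2\rfloor(\sum_{l\le N/2}a_l)^2$. Hence $M_\beta(F)\to\infty$ as $N\to\infty$. By Remark \ref{rem:dual}, the operator $T=\bigoplus_NT_N$ has the required properties.
\end{proof}

The next example refines Wynn's observation \cite{wynn09} that the conjecture fails for normal operators when $\beta<0$, which likewise uses a set of capacity zero.

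\begin{proposition}\label{prop:cantor}
For every $0<d<1$ there is a $d$-thin unitary operator $T$ for which $(W^1_{d-1})$ fails. In particular $\beta_c(T)=d-1$.
\end{proposition}

\begin{proof}
Take a Cantor set $E\subset\TT$ carrying a probability measure $\mu$ with $\mu(B(\eta,t))\asymp t^d$ for $\eta\in E$ and $0<t\le1$. Let $T$ be multiplication by the variable on $L^2(\mu)$. Then
\[
\|(I-r\zeta T)^{-1}\|\lesssim\big(1-r+\operatorname{dist}(\bar\zeta,E)\big)^{-1}.
\]
For $t\le m(J)$, the part of $E$ near $\bar J$ is covered by $\lesssim(m(J)/t)^d$ arcs of length $t$. Hence
\[
m\{\zeta\in J:\operatorname{dist}(\bar\zeta,E)\le t\}\lesssim t^{1-d}m(J)^d,
\]
and this bound is trivial for $t>m(J)$. Summing over $t=2^l(1-r)$, $l\ge0$, shows that $T$ is $d$-thin.

Let $Fx=\int x\,d\mu$. Then $\|F(I-zT)^{-d}\|^2=\int|1-z\eta|^{-2d}\,d\mu(\eta)\lesssim(1-|z|)^{-d}$, so $K_{d-1}(F)<\infty$. On the other hand,
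\[
\sum_n\kappa_n(d)r^n|FT^n1|^2=\iint\re(1-r\zeta\bar\eta)^{-d}\,d\mu\,d\mu\ge\cos\frac{\pi d}2\iint\frac{d\mu(\zeta)\,d\mu(\eta)}{|1-r\zeta\bar\eta|^d}.
\]
Since $\iint|\zeta-\eta|^{-d}\,d\mu\,d\mu=\infty$, Fatou's lemma shows that the right side tends to infinity as $r\to1$. So $M_{d-1}(F)=\infty$. The value of $\beta_c(T)$ follows from Theorem \ref{thm:thin} and Corollary \ref{cor:crit}.
\end{proof}

Unitary operators have $\omega_T=0$, so Theorem \ref{thm:dini} extends to no negative $\beta$. Finally, we show that one cannot take $\beta'=\beta$ in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:endpoint}
Let $\beta>0$. There are contractions $T_1$ and $T_2$ such that
\begin{enumerate}
\item $T_1$ has $(W^1_\beta)$ but not $(W_\beta)$;
\item $T_2$ has $(W_\beta)$ but not $(S_\beta)$.
\end{enumerate}
Consequently $\beta_c(T_1)=\beta_c(T_2)=\beta$.
\end{theorem}

\begin{proof}
Partition the positive integers into sets $J_N$, $N\ge1$, with $N$ elements each. We use a sequence $(\xi_i)_{i\ge1}$ in $\ell^2$. For $T_1$, let every $\xi_i$ be zero. For $T_2$, let $(\xi_i)$ list, each infinitely often, all vectors with entries $\pm1$ on one of the sets $J_N$ and $0$ elsewhere. Put $\rho_i=1-2^{-i}$. For holomorphic $g=(g_j):\DD\to\ell^2$ define
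\begin{align*}
\|g\|_\circ^2&=\sum_{i\ge1}2^{-i\beta}\int_\TT\big(\|g(\rho_i\zeta)\|^2+|\langle g(\rho_i\zeta),\xi_i\rangle|^2\big)\,dm,\\
\Gamma_Ng&=\Pi\Big(\sum_{j\in J_N}2^{-j\beta/2}\zeta^{-2^j}g_j(\zeta)\Big)\in L^2(\TT),
\end{align*}
where $\Pi$ retains the finitely many nonpositive powers of $\zeta$. Let $\HH$ be the space of those $g$ with
\[
\|g\|^2:=\|g\|_\circ^2+\sum_N\|\Gamma_Ng\|^2<\infty.
\]
It is complete, by Fatou's lemma. Multiplication by $z$ is a contraction $R$ on $\HH$, because $\Gamma_N(zg)=\Pi(\zeta\Gamma_Ng)$. Our operator is $T=R^*$.

For $F\in\LL(\HH,\YY)$ define $\Phi(z)\in\LL(\YY,\ell^2)$ by $\Phi(z)y=(F^*y)(z)$, and let $\Phi_j(z)$ be its $j$th row. Identify a finitely supported sequence $u$ with the polynomial $\sum u_nz^n$. Then \eqref{eq:dual} reads $\|\Phi u\|\le M\|u\|_{-\beta}$. Note that $\sum_i2^{-i\beta}\rho_i^{2n}\asymp(1+n)^{-\beta}$.

\emph{The positive assertions.} Suppose that $K_\beta(F)\le1$. For $\|y\|=1$ and $w\in\DD$, the function $g(z)=(1-\bar wz)^{-1-\beta}\Phi(z)y$ satisfies $\|g\|_\circ^2\le(1-|w|^2)^{-1-\beta}$. If $|w|=\rho_i^2$, the Cauchy formula on the circle of radius $\rho_i$ gives
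\[
\|g(w)\|^2+|\langle g(w),\xi_i\rangle|^2\lesssim2^{i(1+\beta)}\|g\|_\circ^2.
\]
Since $1-|w|^2\asymp2^{-i}$, we conclude that $\|\Phi(w)\|+\|\Phi(w)^*\xi_i\|\lesssim1$ on this circle $|w|=\rho_i^2$. Each $\xi_i$ recurs infinitely often, so the maximum principle extends the bound to all $w\in\DD$ and all $i$. Therefore $\|\Phi u\|_\circ\lesssim\|u\|_{-\beta}$.

We also have
\begin{equation}\label{eq:rows}
\sup_{N}\sup_{w\in\DD}\sum_{j\in J_N}\|\Phi_j(w)\|^2\lesssim1
\end{equation}
in both of the cases to be proved. For $T_1$ and $\YY=\CC$, it is contained in $\|\Phi(w)\|\lesssim1$. For $T_2$ and arbitrary $\YY$, it follows by averaging $\|\Phi(w)^*\xi\|^2$ over the sign vectors $\xi$ supported on $J_N$.

In the $j$th term of $\Gamma_N(\Phi u)$ we may replace $u$ by $\sum_{n\le2^j}u_nz^n$. The pointwise Cauchy--Schwarz inequality on $\TT$ and \eqref{eq:rows} then give
\[
\sum_N\|\Gamma_N(\Phi u)\|^2\lesssim\sum_j2^{-j\beta}\sum_{n\le2^j}\|u_n\|^2\lesssim\|u\|_{-\beta}^2.
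\]
Thus $T_1$ has $(W^1_\beta)$ and $T_2$ has $(W_\beta)$.

\emph{$T_1$ fails $(W_\beta)$.} Take $\YY=\ell^2$ and $\Phi(z)=I$. If $u$ is supported in $I_i$, then $\|u\|_\circ\lesssim\|u\|_{-\beta}$ and
\[
\Big(\sum_N\|\Gamma_Nu\|^2\Big)^{1/2}\le\sum_{j:\,2^j\ge2^i-1}2^{-j\beta/2}\|u\|_{L^2}\lesssim\|u\|_{-\beta}.
\]
So $\Phi$ defines a bounded operator $F$ with $K_\beta(F)<\infty$. However, with $e_j$ the coordinate vectors, $u=\sum_{j\in J_N}2^{j\beta/2}z^{2^j}e_j$ satisfies $\|u\|_{-\beta}^2\le N$ and $\|\Gamma_Nu\|^2=N^2$.

\emph{$T_2$ fails $(S_\beta)$.} Regard $e_j$ as a constant function in $\HH$, and let $f_j=\langle\,\cdot\,,e_j\rangle_\HH$. For a scalar polynomial $u$,
\[
\|ue_j\|^2\lesssim\|u\|_{-\beta}^2+2^{-j\beta}\sum_{n\le2^j}|u_n|^2\lesssim\|u\|_{-\beta}^2.
\]
So $K_\beta(f_j)\lesssim1$ uniformly in $j$. Let $x_N\in\HH$ represent the functional that sends $g$ to the constant term of $\Gamma_Ng$; then $\|x_N\|\le1$. For $j\in J_N$, the number $f_j(T^nx_N)=\langle x_N,z^ne_j\rangle$ equals $2^{-j\beta/2}$ if $n=2^j$, and $0$ otherwise. Hence, for $2^{-j-1}<1-|z|\le2^{-j}$,
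\[
p_\beta\big((I-zT)^{-2-\beta}x_N\big)\gtrsim\kappa_{2^j}(2+\beta)|z|^{2^j}2^{-j\beta/2}\asymp2^{j(1+\beta/2)}.
\]
Each of these $N$ annuli contributes $\gtrsim1$ to the integral in \eqref{eq:S}. So $(S_\beta)$ fails.

The last assertion follows from Corollary \ref{cor:crit}.
\end{proof}

\begin{remark}
Every value in $[-1,\infty]$ is the critical exponent of a contraction. The zero operator gives $-1$, Proposition \ref{prop:cantor} gives $(-1,0)$, and a direct sum of those examples with $d\to1$ gives $0$. Theorems \ref{thm:endpoint} and \ref{thm:dinisharp} give $(0,\infty)$ and $\infty$. Part 3 of Theorem \ref{thm:main} is false for $\beta=0$, since every contraction has $(W^1_0)$ by Harper's theorem \cite{harper}.
\end{remark}

\section{Continuous-time $\beta$-admissibility}

Let $A$ generate a contraction semigroup $(T(t))_{t\ge0}$ on $\HH$. Its cogenerator $T=(I+A)(I-A)^{-1}$ is a contraction. For the exponent $\beta$ we allow all observation operators
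\[
C\in\LL\big(D((I-A)^{1+\beta}),\YY\big).
\]
This covers the customary $C\in\LL(D(A),\YY)$: by restriction if $\beta\ge0$, and by extension if $\beta<0$ and \eqref{eq:contres} holds. The map $C\mapsto F=C(I-A)^{-1-\beta}$ is a bijection onto $\LL(\HH,\YY)$.

For $\beta>0$ the next result is \cite[Proposition 4.3]{jppw}, which extends \cite{wynn2}. We give a proof covering all $\beta>-1$.

\begin{proposition}\label{prop:cayley}
The supremum in \eqref{eq:contres} equals $K_\beta(F)$, and for $x\in D((I-A)^{1+\beta})$,
\[
\int_0^\infty t^\beta\|CT(t)x\|^2\,dt=2^{1+\beta}\Gamma(1+\beta)\sum_{n\ge0}\kappa_n(1+\beta)\|FT^nx\|^2.
\]
\end{proposition}

\begin{proof}
For $\lambda=(1-z)/(1+z)$ we have $\re\lambda=(1-|z|^2)/|1+z|^2$ and $I-zT=(1+z)(\lambda-A)(I-A)^{-1}$. Hence
\[
F(I-zT)^{-1-\beta}x=\frac{C(\lambda-A)^{-1-\beta}x}{(1+z)^{1+\beta}}
=\frac1{\Gamma(1+\beta)}\int_0^\infty\frac{t^\beta e^{-\lambda t}}{(1+z)^{1+\beta}}\,CT(t)x\,dt.
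\]
The first equality proves the first assertion. Let $\ell_n(t)=e^{-t}L_n^{(\beta)}(2t)$, where $L_n^{(\beta)}$ is the Laguerre polynomial. These functions form an orthogonal basis of $L^2((0,\infty),t^\beta dt)$, with squared norms $2^{-1-\beta}\Gamma(1+\beta)\kappa_n(1+\beta)$, and
\[
\sum_n\ell_n(t)(-z)^n=(1+z)^{-1-\beta}e^{-\lambda t},
\]
see \cite[Chapter V]{szego}. Comparing Taylor coefficients gives
\[
\int_0^\infty t^\beta\ell_n(t)\,CT(t)x\,dt=(-1)^n\Gamma(1+\beta)\kappa_n(1+\beta)FT^nx.
\]
If the bounded function $CT(\cdot)x$ is square integrable for $t^\beta dt$, Parseval's identity finishes the proof. If the series is finite, the corresponding Laguerre series converges in $L^2(t^\beta dt;\YY)$, and its sum is $CT(\cdot)x$ by uniqueness of the Laplace transform.
\end{proof}

\begin{theorem}\label{thm:cont}
Let $(T(t))_{t\ge0}$ be a contraction semigroup with cogenerator $T$.
\begin{enumerate}
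\item If $\beta>\beta_c(T)$, then $C$ is $\beta$-admissible if and only if \eqref{eq:contres} holds. This applies to every $\beta>0$ if $\omega_T$ satisfies \eqref{eq:dini}, and to every $\beta>d-1$ if $T$ is $d$-thin.
\item If $-1<\beta<\beta_c(T)$, then some $C$ satisfies \eqref{eq:contres} and is not $\beta$-admissible. When $\beta>0$, it can be taken scalar-valued.
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Proposition \ref{prop:cayley} with Corollary \ref{cor:crit} and Theorems \ref{thm:dini} and \ref{thm:thin}.
\end{proof}

This contains \cite[Theorem 4.4]{jppw}. The Dini condition may also be imposed directly on the semigroup.

\begin{theorem}\label{thm:semigroup}
Let $(T(t))_{t\ge0}$ be a contraction semigroup, and suppose that
\[
\omega(t)=\sup_{s>0}\|T(s)T(s)^*-T(s+ts)T(s+ts)^*\|
\]
satisfies \eqref{eq:dini}. Then, for every $\beta>0$, the operator $C$ is $\beta$-admissible if and only if \eqref{eq:contres} holds.
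\end{theorem}

\begin{proof}
Necessity follows from Proposition \ref{prop:cayley} and Lemma \ref{lem:block}. Suppose that the supremum $K$ in \eqref{eq:contres} is finite. For $\tau>0$, the Fourier transform of $t^{1+\beta}e^{-t/\tau}CT(t)x$ is $\Gamma(2+\beta)C(\lambda-A)^{-2-\beta}x$, where $\lambda=\tau^{-1}+i\xi$. Two applications of Plancherel's theorem give
\[
\tau^{2+2\beta}\int_\tau^{2\tau}\|CT(t)x\|^2\,dt\lesssim K^2\tau^{1+\beta}\int_{\mathbb R}\|(\lambda-A)^{-1}x\|^2\,d\xi\lesssim K^2\tau^{2+\beta}\|x\|^2.
\]
For $h>0$, the map $F_hx=h^{\beta/2}CT(\cdot)x|_{[h,2h]}$ therefore extends to a bounded operator from $\HH$ to $L^2(h,2h;\YY)$, and
\[
\sum_{n\in I_j}\|F_hT(h)^nx\|^2=h^\beta\int_{2^jh}^{2^{j+1}h}\|CT(t)x\|^2\,dt\lesssim K^22^{-j\beta}\|x\|^2.
\]
The function $\omega$ is nondecreasing, and $\omega_{T(h)}\le\omega$. Lemma \ref{lem:block} and Theorem \ref{thm:dini}, applied to the pair $(F_h,T(h))$, give
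\[
\int_h^\infty t^\beta\|CT(t)x\|^2\,dt\lesssim K^2\|x\|^2
\]
uniformly in $h$. Let $h\to0$.
\end{proof}

\begin{remark}
Inequality \eqref{eq:dual} says that $F^*$ is a $(-\beta)$-admissible control operator for $T^*$. Each result above therefore has a dual version for control operators.
\end{remark}

\end{document}
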